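\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{definition}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Pplus}{P^{+}}
\newcommand{\Li}{\operatorname{Li}}

\title{The largest prime factor of Landau's function\\
and its first two missing primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n)$ be the greatest order of a permutation of $n$ letters. By looking
at the two smallest primes that do not divide $g(n)$, we obtain short proofs
of the upper bounds of Del\'eglise and Nicolas for its largest prime factor.
\end{abstract}

\paragraph{Key words:} Landau's function, symmetric group, gaps between primes.

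\paragraph{Mathematics subject classification:} 11A25, 11N37, 11N05.

\section{Introduction}

Let $g(n)$ denote the greatest order of an element of the symmetric group
$\mathfrak S_n$. Landau \cite{LAN} showed that $\log g(n)\sim\sqrt{n\log n}$
and that
\begin{equation}\label{landau}
g(n)=\max_{\ell(M)\le n}M,
\end{equation}
where $\ell(M)$ is the sum of the prime powers in the standard factorization
of $M$. Since $r^\alpha-r^{\alpha-1}\ge r$ for $r\ge2$ and $\alpha\ge2$, we have
\begin{equation}\label{remove}
\ell(M/r)\le\ell(M)-r\qquad\text{for every prime $r$ dividing $M$.}
\end{equation}

Write $\Pplus(M)$ for the largest prime factor of $M$. Nicolas \cite{N68,N69}
proved that $\Pplus(g(n))\sim\sqrt{n\log n}$. The ratio
\begin{equation}\label{ratio}
\Pplus(g(n))\big/\sqrt{n\log n}
\end{equation}
was bounded by $2.86$ for $n\ge2$ by Massias, Nicolas and Robin \cite{MNR89},
and then by $1.328$ for $n\ge5$ by Grantham \cite{GRA}. Del\'eglise and Nicolas
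\cite{DN} proved that its maximum over $n\ge4$ is $1.26542463\dots$, reached
only at $n=215$. Our purpose is to give a simpler proof of their theorem.

Put $P=\Pplus(g(n))$, and call a prime \emph{missing} if it does not divide
$g(n)$. Both \cite{GRA} and \cite{DN} rest on an exchange due to Grantham: two
missing primes $p$ and $q$ are put in the place of $P$ and of a prime $r$ a
little smaller than $pq/P$. The obstacle is that $r$ may itself be missing. It
is overcome there by induction along a chain of intervals, each of which may
contain one missing prime. In \cite{DN} this leads to a theory of admissible
``$g$--suites'', to an algorithm that builds a chain of length $21$ from tables
of extremal ratios of primes, and to a second family of chains for large $n$.

We use the same exchange, but only once, with $p$ and $q$ the two
\emph{smallest} missing primes. If $q<P$, then $r<pq/P<p$, so $r$ cannot be
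missing. No chain is needed, and in Section \ref{secmissing} we obtain directly
\begin{equation}\label{intro}
\theta\Big(P-\sqrt{P\,\Delta(P)}\Big)\le\log g(n),\qquad n\ge2,
\end{equation}
where $\theta$ is Chebyshev's function and $\Delta(P)$ is the largest gap
between primes up to $P$. The two smallest missing primes already appear in
\cite[\S1.4]{DNZ}, where the question of their distance to $P$ is raised.

The maximum of \eqref{ratio} is determined in Section \ref{secmain}. As in
\cite{DN}, the small values of $n$ are settled by computing $g(n)$. The range
needed here is $n<240\,000$ instead of $n\le10^6$. We quote the published
outcome of this computation and have not repeated it.

Sections \ref{secasy} and \ref{seceff}, which are not needed for the main
theorem, deduce from \eqref{intro} the asymptotic and the effective upper bounds
of \cite{DN}. We do not treat the lower bounds or the oscillation theorem of
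that paper.

\subsection{Notation}

The letters $p,q,r$ denote primes, $p_i$ is the $i$th prime, and
$\theta(x)=\sum_{r\le x}\log r$. We write $\Li^{-1}$ for the inverse of the
logarithmic integral. The letter $a$ denotes a positive constant, not
necessarily the same at each occurrence.

\subsection{Known estimates of $\log g(n)$}

For the main theorem we need only the bound of Massias \cite{MAS},
\begin{equation}\label{massias}
\log g(n)\le1.05314\sqrt{n\log n},\qquad n\ge1.
\end{equation}
Section \ref{secasy} uses the estimates of \cite{MNR88},
\begin{equation}\label{asy}
\log g(n)-\sqrt{\Li^{-1}(n)}=
\begin{cases}
O\big(\sqrt n\,e^{-a\sqrt{\log n}}\big)&\text{unconditionally,}\\
O\big((n\log n)^{1/4}\big)&\text{under the Riemann hypothesis,}
\end{cases}
\end{equation}
and Section \ref{seceff} uses those of \cite{MNR89},
\begin{align}
\log g(n)&\ge\sqrt{n\log n},&&n\ge906,\label{lower}\\
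\log g(n)&\le\sqrt{n\log n}\left(1+\frac{\log\log n-0.975}{2\log n}\right),
&&n\ge4.\label{upper}
\end{align}

\section{Functions of the primes}

\subsection{Chebyshev's function $\theta$}

Rosser and Schoenfeld \cite[Theorems 10 and 4]{RS} proved that
\begin{align}
\theta(x)&>0.96\,x,&&x\ge1481,\label{th96}\\
\theta(x)&>x\left(1-\frac1{2\log x}\right),&&x\ge563.\label{thlog}
\end{align}

\subsection{Gaps between primes}

\begin{definition}
For $x\ge2$, let $\Delta(x)$ be the greatest length of a subinterval of $[1,x]$
that contains no prime.
\end{definition}

The function $\Delta$ is non-decreasing, and $1\le\Delta(x)<x$. A table of
primes shows that $p_{i+1}-p_i\le34$ for $p_i<3275$, the largest gap being the
one from $1327$ to $1361$. For $t\ge3275$, Dusart \cite[Chapter 1]{DUS} proved
that there is a prime in $\big(t,\,t+t/(2\log^2t)\big]$. As $t/\log^2t$
increases in this range,
\begin{equation}\label{gap}
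\Delta(x)\le\max\left(34,\ \frac{x}{2\log^2x}\right),\qquad x\ge2.
\end{equation}

\section{Prime factors of $g(n)$ and missing primes}\label{secmissing}

From now on $n\ge2$, $P=\Pplus(g(n))$, and $p<q$ are the two smallest primes
that do not divide $g(n)$. The first lemma is due to Nicolas
(cf.\ \cite[Lemme 3.1]{DN}); we include a proof.

\begin{lem}\label{lemsum}
We have $p+q>P$.
\end{lem}

\begin{proof}
Otherwise, let $k\ge1$ be the largest integer with $p^k+q\le P$. Then
\[
P\le p^{k+1}+q-1\le p^kq,
\]
the second inequality being equivalent to $(p^k-1)(q-p)\ge p-1$. As $P$ is
prime, $P<p^kq$. Hence $M=p^kq\,g(n)/P$ exceeds $g(n)$, while \eqref{remove}
gives $\ell(M)\le n-P+p^k+q\le n$. This contradicts \eqref{landau}.
\end{proof}

The exchange in the next proof is that of \cite[Lemma 2]{GRA}. Our choice of $p$
and $q$ removes the hypothesis, needed there, that the auxiliary prime divides
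$g(n)$.

\begin{lem}\label{lemgap}
If $q<P$, the interval $I=[\,p+q-P,\ pq/P)$ contains no prime.
\end{lem}

\begin{proof}
Let $r\in I$ be prime. Then $r<pq/P<p$, so $r\ne P$ and, by the minimality of
$p$, the prime $r$ divides $g(n)$. The integer $M=\dfrac{pq}{rP}\,g(n)$ exceeds
$g(n)$, while \eqref{remove} gives $\ell(M)\le n-r-P+p+q\le n$. This
contradicts \eqref{landau}.
\end{proof}

\begin{prop}\label{prop}
Let $y=P-\sqrt{P\,\Delta(P)}$. Then $q>y$ and $\theta(y)\le\log g(n)$.
\end{prop}

\begin{proof}
Note that $0<y<P$, so $q>y$ is clear if $q>P$. If $q<P$, the interval $I$ lies
in $[1,P]$ by Lemma \ref{lemsum} and contains no prime by Lemma \ref{lemgap}.
Therefore
\[
\Delta(P)\ge\frac{pq}{P}-(p+q-P)=\frac{(P-p)(P-q)}{P}>\frac{(P-q)^2}{P},
\]
and again $q>y$.

Thus $g(n)$ is divisible by every prime up to $y$, except possibly $p$. It is
also divisible by $P>y$, a factor which makes up for $p$ when $p\le y$. Hence
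$g(n)\ge\prod_{r\le y}r$.
\end{proof}

\section{The sharp upper bound for $\Pplus(g(n))$}\label{secmain}

\begin{theorem}[{\cite[Th\'eor\`eme 5.1]{DN}}]\label{main}
For every $n\ge4$,
\[
\frac{\Pplus(g(n))}{\sqrt{n\log n}}\le\frac{43}{\sqrt{215\log215}}
=1.26542463\dots,
\]
with equality if and only if $n=215$.
\end{theorem}

\begin{proof}
Suppose that $P\ge2176=64\times34$. Then $\Delta(P)\le P/64$ by \eqref{gap}, so
that $y\ge7P/8\ge1904$. By \eqref{th96}, Proposition \ref{prop} and
\eqref{massias},
\[
0.84\,P=0.96\times\tfrac78P<\theta(y)\le\log g(n)\le1.05314\sqrt{n\log n}.
\]
Since $1.05314/0.84<1.254$, we have proved that
\begin{equation}\label{alln}
P<\max\big(2176,\ 1.254\sqrt{n\log n}\,\big),\qquad n\ge2.
\end{equation}
For $n\ge240\,000$ we have $\sqrt{n\log n}>1724$, and \eqref{alln} gives
$P<1.263\sqrt{n\log n}$.

For $4\le n<240\,000$, the computation of $g(n)$ (see the remark below) shows
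that the ratio is greatest at $n=215$ and nowhere else, with
\[
g(215)=2^3\cdot3^2\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29
\cdot31\cdot43.\qedhere
\]
\end{proof}

\begin{rem}
The computation uses the recurrence of Nicolas \cite{NRIRO}
(cf.\ \cite[\S2]{DNZ}). Let $g_j(n)$ be the maximum in \eqref{landau} over the
integers $M$ composed of the first $j$ primes. Then $g_0(n)=1$ and
\[
g_j(n)=\max\Big(\big\{g_{j-1}(n)\big\}\cup
\big\{p_j^k\,g_{j-1}(n-p_j^k)\ ;\ k\ge1,\ p_j^k\le n\big\}\Big).
\]
For $n<240\,000$, inequality \eqref{alln} shows that only the primes below
$2176$ have to be used. Grantham \cite{GRA} computed $g(n)$ for $n\le500\,000$,
and the outcome quoted above is recorded in \cite[\S5]{DN} for the whole range
$4\le n\le10^6$. This numerical fact is the only result of \cite{DN} that we
use without proof.
\end{rem}

\section{Asymptotic upper bounds for $\Pplus(g(n))$}\label{secasy}

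\begin{theorem}[{\cite[Th\'eor\`eme 7.1]{DN}}]
As $n\to\infty$, we have $\Pplus(g(n))\le\sqrt{\Li^{-1}(n)}+O(E(n))$, where
\begin{enumerate}
\item $E(n)=\sqrt n\,e^{-a\sqrt{\log n}}$ for some $a>0$, unconditionally;
\item $E(n)=n^{3/8}(\log n)^{7/8}$ under the Riemann hypothesis;
\item $E(n)=n^{1/4}(\log n)^{9/4}$ under the Riemann hypothesis and Cram\'er's
conjecture $p_{i+1}-p_i=O(\log^2p_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x=2\sqrt{n\log n}$ and $R(x)=\sup_{0\le t\le x}|\theta(t)-t|$. Since
$P\le x$ by Theorem \ref{main}, Proposition \ref{prop} gives
\[
P\le\log g(n)+\sqrt{x\,\Delta(x)}+R(x).
\]
In view of \eqref{asy}, it remains to estimate the last two terms. For the
classical bounds on $R(x)$, see \cite{ING}.
\begin{enumerate}
\item The prime number theorem gives $R(x)=O\big(xe^{-a\sqrt{\log x}}\big)$.
Moreover $\Delta(x)\le2R(x)$, because $\theta$ is constant on an interval free
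of primes. Both terms are therefore $O(E(n))$, with a smaller $a$.
\item The Riemann hypothesis gives
$R(x)=O(\sqrt x\log^2x)=O\big(n^{1/4}(\log n)^{9/4}\big)$ and, by a theorem of
Cram\'er (cf.\ \cite{CRA}), $\Delta(x)=O(\sqrt x\log x)$. Thus
$\sqrt{x\Delta(x)}=O\big(n^{3/8}(\log n)^{7/8}\big)$.
\item The bound for $R(x)$ is unchanged, and now
$\sqrt{x\Delta(x)}=O(\sqrt x\log x)$.\qedhere
\end{enumerate}
\end{proof}

\section{An effective upper bound for $\Pplus(g(n))$}\label{seceff}

\begin{theorem}[{\cite[Th\'eor\`eme 8.1]{DN}}]
For every $n\ge2$,
\[
\Pplus(g(n))\le\left(1+\frac{5.54}{\log n}\right)\log g(n)
\le\sqrt{n\log n}\left(1+\frac{\log\log n+10.8}{2\log n}\right).
\]
\end{theorem}

\begin{proof}
For $n=2,3,4$ we have $g(n)=n$, so the middle term lies between $6$ and $7$,
while the right-hand term exceeds $10$. Let $n\ge5$ and $L=\log n$.

For the second inequality, bound $\log g(n)$ by \eqref{upper} and
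$(5.54/L)\log g(n)$ by \eqref{massias}, and note that
$2\times5.54\times1.05314-0.975<10.8$. For the first, we distinguish three
ranges.

\emph{The range $n>e^{20}$.} We may assume that $P>\log g(n)$, so that
$P>4\sqrt n$ by \eqref{lower}. Then \eqref{gap} gives $\Delta(P)\le2P/L^2$,
whence $y>P(1-2/L)>\sqrt n$. By Proposition \ref{prop} and \eqref{thlog},
\[
\log g(n)>y\,(1-1/L)>P\,(1-3/L),
\]
and $(1-3/L)^{-1}<1+4/L$ for $L>20$.

\emph{The range $906\le n\le e^{20}$.} Theorem \ref{main} and \eqref{lower} give
$P\le1.266\log g(n)$, and $1.266<1+5.54/20$.

\emph{The range $5\le n<906$.} By Theorem \ref{main} it suffices to show that
$F(n)\le\log g(n)$, where $F(t)=1.266\sqrt{t\log t}\,/(1+5.54/\log t)$ is
increasing. In each column of the table, $s$ is the sum of the primes up to $r$,
and $F(s')<c<\theta(r)$.
\[
\begin{array}{|c|cccccccccc|}
\hline
r &3&5&7&11&13&19&29&37&47&67\\
s &5&10&17&28&41&77&129&197&328&568\\
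s'&10&17&28&41&77&129&197&328&568&906\\
c &1.79&3&5&7&10.2&15&20&29&40.7&55\\
\hline
\end{array}
\]
For $s\le n\le s'$ we obtain $F(n)\le F(s')<\theta(r)\le\log g(n)$, by
\eqref{landau}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CRA} H. Cram\'er, On the order of magnitude of the difference between
consecutive prime numbers, \emph{Acta Arith.} 2 (1936), 23--46.

\bibitem{DN} M. Del\'eglise and J.-L. Nicolas, Le plus grand facteur premier de
la fonction de Landau, \emph{Ramanujan J.} 27 (2012), 109--145. Statements are
numbered as in arXiv:1009.2944.

\bibitem{DNZ} M. Del\'eglise, J.-L. Nicolas and P. Zimmermann, Landau's function
for one million billions, \emph{J. Th\'eor. Nombres Bordeaux} 20 (2008),
625--671.

\bibitem{DUS} P. Dusart, \emph{Autour de la fonction qui compte le nombre de
nombres premiers}, thesis, Universit\'e de Limoges, 1998.

\bibitem{GRA} J. Grantham, The largest prime dividing the maximal order of an
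element of $S_n$, \emph{Math. Comp.} 64 (1995), 407--410.

\bibitem{ING} A. E. Ingham, \emph{The distribution of prime numbers}, Cambridge
University Press, 1932.

\bibitem{LAN} E. Landau, \"Uber die Maximalordnung der Permutationen gegebenen
Grades, \emph{Arch. Math. Phys.} (3) 5 (1903), 92--103.

\bibitem{MAS} J.-P. Massias, Majoration explicite de l'ordre maximum d'un
\'el\'ement du groupe sym\'etrique, \emph{Ann. Fac. Sci. Toulouse Math.} (5) 6
(1984), 269--281.

\bibitem{MNR88} J.-P. Massias, J.-L. Nicolas and G. Robin, \'Evaluation
asymptotique de l'ordre maximum d'un \'el\'ement du groupe sym\'etrique,
\emph{Acta Arith.} 50 (1988), 221--242.

\bibitem{MNR89} J.-P. Massias, J.-L. Nicolas and G. Robin, Effective bounds for
the maximal order of an element in the symmetric group, \emph{Math. Comp.} 53
(1989), 665--678.

\bibitem{N68} J.-L. Nicolas, Sur l'ordre maximum d'un \'el\'ement dans le groupe
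$S_n$ des permutations, \emph{Acta Arith.} 14 (1968), 315--332.

\bibitem{N69} J.-L. Nicolas, Ordre maximal d'un \'el\'ement du groupe $S_n$ des
permutations et ``highly composite numbers'', \emph{Bull. Soc. Math. France} 97
(1969), 129--191.

\bibitem{NRIRO} J.-L. Nicolas, Calcul de l'ordre maximum d'un \'el\'ement du
groupe sym\'etrique $S_n$, \emph{Rev. Fran\c caise Informat. Recherche
Op\'erationnelle} 3 (1969), no.~R-2, 43--50.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, Approximate formulas for some
functions of prime numbers, \emph{Illinois J. Math.} 6 (1962), 64--94.

\end{thebibliography}

\end{document}
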